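# The CCA problem for groups with no element of order four, and for almost all finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite group is CCA if every colour-preserving automorphism of each of its connected Cayley graphs is affine. We show that exactly two constructions account for all non-CCA groups with no element of order four. This gives a necessary and sufficient condition for every group, and every connected Cayley graph, of odd order. We also show that the proportion of CCA groups among all groups of order at most $x$ is at most $2^{-c(\log x)^3}$, and likewise among 2-groups. This confirms a prediction of Morgan, Morris and Verret.

## 1. Introduction

All groups are finite. Let $S=S^{-1}$ generate $G$, and colour the edge $\{g,gs\}$ of $\mathrm{Cay}(G,S)$ with $\{s,s^{-1}\}$. The graph is *CCA* if every colour-preserving automorphism is affine, that is, normalises the left regular copy of $G$. The group $G$ is *CCA* if all its connected Cayley graphs are. The CCA problem asks which groups are CCA.

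### Previous results

Write $F_{21}$ for the nonabelian group of order 21.

* Hujdurović, Kutnar, D. W. Morris and J. Morris [4] settled the abelian and dihedral groups. They proved that a non-CCA group of odd order has a section isomorphic to $F_{21}$ or to a "semi-wreathed product". This condition is not sufficient.
* Dobson, Hujdurović, Kutnar and Morris [1] settled odd square-free order.
* Morgan, Morris and Verret [8] extended this to groups with cyclic Sylow subgroups and order not divisible by 4.
* The same authors [9] proved that a simple group is CCA if and only if it has no element of order four. They constructed $2^{\frac2{27}n^3+O(n^2)}$ non-CCA groups of order $2^n$, and predicted that almost all 2-groups are non-CCA.

### New results

**Definition.** A *sign structure* on $G$ consists of $N\trianglelefteq G$ and $K\le G$ with $G=NK$, and an elementary abelian 2-group $V\le \mathrm{Aut}(N)$, such that:

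* **(S1)** $V$ fixes $N\cap K$ pointwise, and the subgroup of $\mathrm{Aut}(N)$ induced by $K$ normalises $V$ but does not centralise it;
* **(S2)** $N$ is generated by *eigenvectors*, meaning elements $x\in N$ with $v(x)\in\{x,x^{-1}\}$ for all $v\in V$.

Its *connection set* consists of $K$ and all the eigenvectors. This is a variant of the construction in [4, Proposition 3.3 and Remark 3.4].

Let $P$ be a 2-subgroup of some group. An element $s\neq1$ of odd order is *$P$-dihedral* if it normalises a subgroup $P_s$ of index 2 in $P$, and $s^v\in s^{-1}P_s$ for all $v\in P\setminus P_s$. An element $s$ is *$P$-admissible* if it is $P$-dihedral or normalises $P$. In both cases $P\langle s\rangle$ is a soluble subgroup.

**Definition.** A *Fano structure* on $G$ consists of a group $X\ge G$, normal subgroups $N\le M$ of $X$, and a 2-subgroup $P\le M$, such that:

* **(F1)** $X=GP$, $G\cap P=1$, $N\le G$, $M/N\cong \mathrm{PSL}(2,7)^k$ with $k\ge1$, and $PN/N$ is a Sylow 2-subgroup of $M/N$;
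* **(F2)** $G$ is generated by its $P$-admissible elements.

These elements form its *connection set*. Note that $(G\cap M)/N\cong F_{21}^{\,k}$. The case $X=\mathrm{PSL}(2,7)$ is the example on $F_{21}$ studied in [1, 4].

**Theorem A.** *Let $G$ have no element of order four.*

1. *$G$ is non-CCA if and only if it has a sign structure or a Fano structure.*
2. *If $4\nmid |G|$, the structure can be chosen with $|N|$ odd. When $|N|$ is odd, conditions (S2) and (F2) hold automatically.*
3. *If $|G|$ is odd, a connected graph $\mathrm{Cay}(G,S)$ is non-CCA if and only if $S$ lies in the connection set of a sign structure or a Fano structure.*

Write $O(X)$ for the largest normal subgroup of odd order in $X$, and $O_2(X)$ for the largest normal 2-subgroup. For odd order the criterion takes a form that mentions neither graphs nor generating sets.

**Corollary B.** *A group $G$ of odd order is non-CCA if and only if it is a non-normal Hall $2'$-subgroup of a group $X$ such that $O_2(X)=1$ and $X/O(X)$ has a normal subgroup of odd index isomorphic to $C_2^{\,k}$ or $\mathrm{PSL}(2,7)^k$.*

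**Corollary C.** *Let $G$ have odd order and no section $C_p^{\,3}$ for any prime $p$. (This covers all metacyclic groups of odd order and all groups of odd cube-free order.) Then $G$ is non-CCA if and only if $F_{21}$ is a direct factor of $G$.*

We do not obtain a criterion for individual groups containing elements of order four. We do settle the problem for almost all of them.

**Theorem D.** *There is $c>0$ such that, for large $n$, at most $2^{(2/27-c)n^3}$ groups of order at most $2^n$ are CCA.*

There are $2^{(2/27+o(1))n^3}$ groups of order $2^n$ [3, 12]. So the proportion of CCA groups is $2^{-\Omega(n^3)}$ among groups of order $2^n$, and $2^{-\Omega((\log x)^3)}$ among groups of order at most $x$. The cubic exponent is best possible, since cyclic groups are CCA.

Su and Xia [13] recently proved that all but a proportion $2^{-\Omega((\log x)^2)}$ of the groups of order at most $x$ are 2-groups of class two; see also Li and Qiao [6]. That work offers another approach to the qualitative "almost all" statement, but it does not give the cubic exponent. Our proof is independent of it.

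The results we cite, and hence Theorems A and D, depend on the classification of finite simple groups.

### Conventions

We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$. We use the following standard facts about a group $N$ of odd order.

* **(C1)** If an elementary abelian 2-group $V$ acts on $N$, then $N$ is generated by the subgroups $C_N(W)$ with $|V:W|\le2$.
* **(C2)** For any automorphism of order at most 2, $N$ is generated by its fixed and inverted elements.
* **(C3)** If $N\trianglelefteq X$ and $Q\le X$ is a 2-group, then $N_X(Q)$ and $C_X(Q)$ map onto the normaliser and centraliser of $QN/N$ in $X/N$.

## 2. The two constructions

**Lemma 2.1.** *The connection set of a sign structure or a Fano structure defines a connected non-CCA graph. So does each inverse-closed generating subset of it.*

*Proof.* Deleting colours cannot destroy a colour-preserving automorphism, so we need only treat the full connection set.

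Given a sign structure and $v\in V$, put $\varphi_v(xk)=v(x)k$ for $x\in N$ and $k\in K$. By (S1) this is a well-defined permutation of $G$. It commutes with right multiplication by $K$. If $s$ is an eigenvector, so is $ksk^{-1}$, and therefore
$$\varphi_v(xks)=v(x)(ksk^{-1})^{\pm1}k=\varphi_v(xk)s^{\pm1}.$$
Thus $\varphi_v$ preserves colours. If it is affine, it is an automorphism of $G$ extending $v$ and fixing $K$ pointwise. Then $v$ commutes with the action of $K$. By (S1) this fails for some $v$.

Given a Fano structure, identify $G$ with $X/P$. An admissible $s$ satisfies $PsP\subseteq sP\cup s^{-1}P$, so $X$ preserves colours. The kernel of the action embeds as a normal 2-subgroup of $M/N$, so it is trivial. Finally $G$ is not normal in $X$, since $F_{21}^{\,k}$ is not normal in $\mathrm{PSL}(2,7)^k$. ∎

**Lemma 2.2.** *If $|N|$ is odd, then (S2) and (F2) follow from the other conditions.*

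*Proof.* For (S2), apply (C1), and then apply (C2) to each $C_N(W)$.

Now assume (F1). Let $G_0$ be generated by the admissible elements of $G$. Then $X_0=G_0P$ is a subgroup, and we must show that $X_0=X$. The Frattini argument gives $X=MN_X(P)$, and $N_X(P)=N_G(P)P\le X_0$. So it suffices to show that $M_1:=M\cap X_0$ equals $M$.

The group $L=G\cap M$ has odd order, and $M=LP$. Let $P_0$ have index 2 in $P$. Then $N_M(P_0)=N_L(P_0)P$, and $N_L(P_0)$ embeds in $N_M(P_0)/P_0$ with index 2. By (C2), $N_L(P_0)$ is generated by admissible elements. Hence
$$N_M(P_0)\le M_1\quad\text{whenever } |P:P_0|=2. \tag{1}$$

Write $P=P_1\times\dots\times P_k$ according to the simple factors of $M/N$. Each $P_i$ is dihedral of order 8. Its two Klein four-subgroups have normalisers isomorphic to $S_4$ in the $i$th factor, and these two normalisers generate that factor. So (1) and (C3) give $M=M_1N$.

By (1) and (C1), applied to $P/\Phi(P)$, we have $C_N(\Phi(P))\le M_1$. Choose Klein four-subgroups $U_i\le P_i$ and put $U=\prod U_i$. The group $\Phi(P)$ is generated by one involution from each $U_i$. By (C3) in $M_1$, the group $N_{M_1}(U)$ induces $\prod\mathrm{Aut}(U_i)$ on $U$.

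A subgroup $W$ of index at most 2 in $U$ meets every $U_i$ nontrivially. It therefore contains an $M_1$-conjugate of $\Phi(P)$, so $C_N(W)\le M_1$. Now (C1) gives $N\le M_1$. ∎

## 3. Proof of Theorem A

We use two classification results.

**Walter [14].** If $G$ has abelian Sylow 2-subgroups, then $G/O(G)$ has a normal subgroup of odd index that is a direct product of a 2-group and simple groups. The simple groups are among $\mathrm{PSL}(2,2^f)$, $\mathrm{PSL}(2,q)$ with $q\equiv\pm3 \pmod 8$, $J_1$ and the groups of Ree type. Each has a single class of involutions.

**Guralnick [2], for the prime 2.** Suppose a nonabelian simple group $T$ has a subgroup $B$ of index $2^a>1$. Then either $(T,B)=(A_{2^a},A_{2^a-1})$ with $a\ge3$, or $T=\mathrm{PSL}(2,q)$ for a prime $q=2^a-1\ge7$. In the second case $B$ is a Borel subgroup, of odd order $q(q-1)/2$.

### 3.1 Groups without a sign structure

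Consider the condition

> (†) every chief factor of $G/O_2(G)$ of even order is a simple group, possibly $C_2$.

It holds whenever $4\nmid|G|$, because $G$ then has a normal 2-complement.

**Lemma 3.1.** *If $G$ has no element of order four and no sign structure, then (†) holds.*

*Proof.* The Sylow 2-subgroups of $G$ are elementary abelian. Put $O=O(G)$. Write the subgroup in Walter's theorem as $OW/O\times L_1\times\dots\times L_m$, where $W$ is a 2-subgroup of $G$ and the $L_i$ are nonabelian simple.

Let $K=N_G(W)$. Then $G=OK$ and $[O\cap K,W]=1$. By Lemma 2.2, the triple $(O,K,W/C_W(O))$ is a sign structure unless $[K,W]\le C_W(O)$. So this containment holds. Since $C_W(O)\trianglelefteq G$, it follows that $G$ centralises $OW/(O\cdot O_2(G))$.

It remains to show that $G$ normalises each $L_i$. Suppose not, and let $N$ be the preimage of $\prod L_i$. In a Sylow 2-subgroup of $N$, choose involutions $v_i$ mapping into $L_i$. Put $V=\langle v_1,\dots,v_m\rangle$ and, changing notation, $K=N_G(V)$. The group $V$ acts faithfully on $N$.

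Each $L_i$ has one class of involutions, so (C3) gives $G=NK$. The group $K$ permutes the $v_i$ as it permutes the $L_i$. Hence (S1) holds.

Eigenvectors generate $O$, by Lemma 2.2. If $g\in N$ centralises all $v_j$ with $j\ne i$, then $v_iv_i^{\,g}$ is an eigenvector. By (C3) such elements $g$ cover $L_i$, so the images of these eigenvectors generate $[v_iO,L_i]=L_i$. Thus (S2) holds, and we have a sign structure, a contradiction. ∎

### 3.2 A minimal overgroup

For the rest of this section, $G$ has no element of order four and $\mathrm{Cay}(G,S)$ is connected and non-CCA. Choose a group $X\ge G$ of colour-preserving automorphisms, minimal subject to $G$ not being normal in $X$.

Let $P$ be the stabiliser in $X$ of the vertex 1. Then $X=GP$, $G\cap P=1$, and $P$ contains no nontrivial normal subgroup of $X$. By [4, Lemma 6.3], $P$ is a 2-group.

An automorphism preserving the colour of $s$ maps $s$-cycles to $s$-cycles. It therefore also preserves the colour of every power of $s$. So we may replace each $s\in S$ by its odd part and its 2-part, and assume that $S$ consists of involutions and elements of odd order. For $|G|$ odd this changes nothing.

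*Every $s\in S$ is now $P$-admissible.* If $P$ fixes the vertex $s$, then $s$ normalises $P$. Otherwise $s$ has odd order, and the stabiliser $P_s$ of the vertex $s$ in $P$ has index 2. This subgroup is the pointwise stabiliser of the cycle $\langle s\rangle$, on which $P\setminus P_s$ acts by reflection. So $s$ is $P$-dihedral.

The next lemma is what makes the minimality of $X$ effective.

**Lemma 3.2.** *Let $L\trianglelefteq X$ and $V=L\cap P$. If $s\in S$ is dihedral and $V\not\le P_s$, then $s\in L$. Every other $s\in S$ normalises $V$. Consequently $GV$ is a subgroup.*

*Proof.* If $v\in V\setminus P_s$, then $[s,v]\in L\cap s^{-2}P_s$. So the image of $s$ in $X/L$ is a 2-element of odd order, and $s\in L$. In this case $V\langle s\rangle=L\cap P\langle s\rangle$ is a subgroup.

In the other cases, either $s$ normalises $P$ or $V=L\cap P_s$, so $s$ normalises $V$. Thus $V\langle s\rangle=\langle s\rangle V$ for all $s\in S$, which gives $VG=GV$. ∎

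**Proposition 3.3.** *If $\Phi(P)=1$, then $S$ lies in the connection set of a sign structure $(N,K,P)$. Moreover $N$ and $NP$ are normal in $X$, and $N$ is generated by elements of odd order.*

*Proof.* Let $s\in S$ be dihedral. The centraliser of $P_s$ in $P\langle s\rangle$ is normal and contains $P$, so it contains $s$. For $v\in P\setminus P_s$, the element $s^v\in s^{-1}P_s$ has odd order, so $s^v=s^{-1}$.

Let $N$ be generated by all $x\in G$ of odd order such that $x^v\in\{x^{\pm1}\}$ for every $v\in P$. Let $K=N_G(P)$. Both $K$ and $P$ normalise $N$, and $S\subseteq N\cup K$. Hence $G=NK$, and $N$ and $NP$ are normal in $X$.

The subgroup $C_P(N)$ is normalised by $N$, $K$ and $P$, so it is trivial. Thus $P$ embeds in $\mathrm{Aut}(N)$. Also $[N\cap K,P]\le N\cap P=1$. If $K$ centralised $P$, then $P$ would normalise $G=NK$, which is false. ∎

**Proposition 3.4.** *If $\Phi(P)\ne1$ and $G$ satisfies (†), then $X$ and $P$ belong to a Fano structure. If $4\nmid|G|$, its subgroup $N$ can be taken of odd order.*

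*Proof.* Put $Y=N_X(G)$ and $E=Y\cap P$, so that $Y=GE$. By minimality, $Y$ contains every proper subgroup of $X$ that contains $G$.

Elements of $E$ are automorphisms of the group $G$. As observed in [4, 8], $\Phi(P)$ fixes every vertex in $S$. Hence
$$E\cap\Phi(P)=1. \tag{2}$$

**Step 1. Every normal subgroup $L$ of $X$ with $L\not\le Y$ contains $P$.**

We have $X=LG$, so $X/L$ has elementary abelian Sylow 2-subgroups. Thus $\Phi(P)\le L$, and (2) gives $L\cap P\not\le Y$. By Lemma 3.2, $G(L\cap P)$ is a subgroup, so it equals $X$. Comparing orders gives $P\le L$.

**Step 2. Finding $\mathrm{PSL}(2,7)$.**

Let $C$ be the core of $Y$ in $X$, and use bars for images modulo $C$. Put $D=C\cap G$. Since $C$ normalises $G$, we have $[C,G]\le D\trianglelefteq C$, and $C/D$ is a 2-group.

Let $\overline M=M/C$ be a minimal normal subgroup of $\overline X$. Then $M\not\le Y$, so $X=MG$ and $P\le M$. By Lemma 3.2, every dihedral $s\in S$ lies in $M$.

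Suppose $\overline M$ is abelian. It is transitive on $X/Y$, so it is a 2-group. The elements of odd order in $M$ then generate a normal subgroup $O^2(M)$ of $X$ contained in $D$. Every dihedral $s\in S$ therefore satisfies
$$[P_s,s]\le P\cap O^2(M)=1.$$
So every $s\in S$ normalises $\Phi(P)$. This forces $\Phi(P)=1$, a contradiction.

Thus $\overline M=T_1\times\dots\times T_k$, with nonabelian simple factors permuted transitively by $\overline G$. Since $T_i$ is subnormal, $B_i=\overline G\cap T_i$ has 2-power index in $T_i$. It is a proper subgroup because $M\not\le Y$, and it has no element of order four. By Guralnick's theorem, $T_i\cong\mathrm{PSL}(2,q)$ for a Mersenne prime $q\ge7$, and $B_i$ is a Borel subgroup.

The group $\overline Y\cap\overline M$ normalises each $B_i$, and $B_i$ is self-normalising in $T_i$. Hence
$$\overline Y\cap\overline M=\overline G\cap\overline M=B_1\times\dots\times B_k,$$
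which has odd order. It follows that $E=P\cap C$. Since $\overline M=(\overline G\cap\overline M)\overline P$, it also follows that $\overline P$ is a Sylow 2-subgroup of $\overline M$.

As $\overline P$ is not normal in $\overline X$, some dihedral $s\in S$ has $\overline s\ne1$. Projecting $\overline P\langle\overline s\rangle$ to a suitable $T_i$ gives a soluble subgroup properly containing a Sylow 2-subgroup. For $q>7$ that Sylow subgroup, dihedral of order $q+1$, is maximal by Dickson's theorem [5, II.8.27]. So $q=7$.

**Step 3. A minimal supplement to $C$.**

Choose $M_0\trianglelefteq X$ minimal subject to $M_0C=M$. Suppose $L\trianglelefteq X$ and $\overline L\cap\overline M\ne1$. Then $\overline L\ge\overline M$, so $[M_0,L]C=M$ and hence $[M_0,L]=M_0$. Therefore $M_0$ is perfect, and
$$L\trianglelefteq X,\quad \overline L\cap\overline M\ne1\quad\Longrightarrow\quad M_0\le L. \tag{3}$$
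In particular, every normal subgroup of $X$ containing $O^2(G)$ contains $M_0$.

Put $R=O_2(C)$. *We claim that $M_0$ centralises every chief factor $W$ of $X$ of even order lying between $R$ and $C$.*

Regard $C/R$ as a group with operators $G$. The 2-group $C/DR$ is centralised by $G$. Also
$$DR/R\cong D/O_2(D)\cong DO_2(G)/O_2(G)$$
as $G$-groups. By (†) and the Jordan–Hölder theorem, every $G$-composition factor of $C/R$ of even order is a simple group.

If $W$ is a 2-group, its $G$-composition factors thus have order 2. Then $O^2(G)$ centralises $W$, and so does $M_0$ by (3).

If $W$ is nonabelian, then $G$ normalises each simple factor of $W$, and so does $M_0$ by (3). Outer automorphism groups of simple groups are soluble, so the perfect group $M_0$ induces inner automorphisms on $W$. Hence $M_0\le C\cdot C_X(W)$, and (3) applies to $L=C_X(W)$. This proves the claim.

**Step 4. $E=1$.**

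By Lemma 3.2, every $s\in S$ normalises $P\cap R$. So $P\cap R=1$.

Put $M^*=M_0R/R$ and $J=(M_0\cap C)R/R$. By Step 3, every $X$-chief factor of even order in $J$ is centralised by $M^*$, which contains $J$. So $J$ has a normal 2-complement $O(J)$. The group $M^*$ stabilises a normal series of the 2-group $Z=J/O(J)$, and being perfect it centralises $Z$.

Thus $M^*/O(J)$ is a perfect central extension of $\mathrm{PSL}(2,7)^k$ by $Z$. By Step 1, $P\le M_0$, so $P$ embeds in this extension. There $P\cap Z=E$, and $PZ$ is a Sylow 2-subgroup.

By transfer, a Sylow subgroup $Q$ of any group $H$ satisfies $Q\cap H'\cap Z(H)\le Q'$. Hence $Z\le(PZ)'=P'$. So $E=Z\le\Phi(P)$, and (2) gives $E=1$.

Consequently $C\le Y=G$. With $N=M_0\cap C$, the data $(X,M_0,N,P)$ satisfy (F1). They satisfy (F2) because $S$ consists of admissible elements.

Finally suppose $4\nmid|G|$. Then $N/O(N)$ has order at most 2, so it is central in the perfect group $M_0/O(N)$. The same transfer argument puts it inside the image of $P$. Since $N\cap P=1$, it is trivial. ∎

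**Proof of Theorem A.** Lemma 2.1 gives sufficiency in (1) and (3). Necessity in (1) follows from Lemma 3.1 and Propositions 3.3 and 3.4.

If $4\nmid|G|$, then (†) holds, and elements of odd order generate a subgroup of odd order. So the two propositions and Lemma 2.2 give (2). If $|G|$ is odd, the set $S$ was not altered, and the two propositions give (3). ∎

## 4. Consequences

**Proof of Corollary B.** If $G$ is non-CCA, take the group $X$ of Section 3.2. Its Sylow 2-subgroup $P$ is core-free, so $O_2(X)=1$. Propositions 3.3 and 3.4 give the required normal subgroup.

Conversely, given $X$, put $N=O(X)\le G$ and let $P$ be a Sylow 2-subgroup. In the $\mathrm{PSL}(2,7)$ case, (F1) holds.

In the elementary abelian case put $K=N_G(P)$. The Frattini argument gives $G=NK$. We have $[N\cap K,P]=1$ and $C_P(N)\le O_2(X)=1$. As $G$ is not normal in $X$, we also have $[P,K]\ne1$. So (S1) holds. In both cases Lemmas 2.2 and 2.1 apply. ∎

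**Proof of Corollary C.** If $G=F_{21}\times H$, apply Corollary B with $X=\mathrm{PSL}(2,7)\times H$.

Conversely, take $X$ as in Corollary B. Put $N=O(X)$, and let $M/N$ be the stated normal subgroup. Every chief factor of $X$ inside $N$ is a vector space of dimension at most 2 over a field of odd prime order $p$.

Suppose $M/N\cong C_2^{\,k}$, and take $P$ and $K$ as above. On each such chief factor $P$ has at most two weight spaces. The odd-order group $K$ preserves each of them, so $[P,K]$ acts trivially on the factor. By coprime action $[P,K]\le C_P(N)=1$, a contradiction.

So $M/N\cong\mathrm{PSL}(2,7)^k$. Let $M_0$ be the last term of the derived series of $M$. Every nontrivial quotient of $M_0$ contains a dihedral group of order 8, whereas $\mathrm{SL}(2,p)$ has only one involution. So $M_0$ centralises all chief factors inside $N$. Being perfect, it centralises $N$.

The Schur multiplier of $\mathrm{PSL}(2,7)^k$ is a 2-group, so $M_0\cong\mathrm{PSL}(2,7)^k$. Since $C_7^{\,k}\le G$, we have $k\le2$. Hence the odd-order group $G$ normalises a simple factor $T$ of $M_0$. Now $G\cap T\cong F_{21}$ is maximal among the odd-order subgroups of $\mathrm{Aut}(T)$. Therefore $G=(G\cap T)\times C_G(T)$. ∎

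**Examples.** Both structures are needed. The group $F_{21}$ has no sign structure, and the non-CCA group $C_3\wr C_3$ has no Fano structure.

The criterion of [9] for simple groups does not extend to almost simple groups. Let $N=\mathrm{PSL}(2,27)$ and $G=N\rtimes\langle f\rangle$, where $f$ is a field automorphism of order 3. Then $G$ has no element of order four. Write $\mathrm{PSL}(2,3)=V\rtimes\langle x\rangle\le N$, with $V\cong C_2^2$. The centralisers in $N$ of the three involutions of $V$ are distinct maximal subgroups, dihedral of order 28, and each is generated by eigenvectors. So $(N,\langle xf\rangle,V)$ is a sign structure, and $G$ is non-CCA.

## 5. Proof of Theorem D

In this section all groups have order at most $2^n$, with $n$ large, and logarithms have base 2. Write $d(H)$ for the minimum number of generators of $H$, and $\mathrm{cp}(H)$ for the probability that two random elements commute.

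A family is *negligible* if it has at most $2^{(2/27-c)n^3}$ isomorphism types, for some $c>0$ independent of $n$. We count groups by the number of bits needed to describe them. An element of a known group costs at most $n$ bits. An automorphism of a known $r$-generator group costs at most $rn$ bits. Implied constants are absolute unless subscripted.

We use the following results.

* **(E1)** [3, 12] There are $2^{(2/27+o(1))m^3}$ groups of order $2^m$. For every prime $p$ there are at most $p^{m^3/6}$ groups of order $p^m$.
* **(E2)** [11] At most $2^{O(n^2)}$ groups have prescribed isomorphism types of Sylow subgroups.
* **(E3)** [7] At most $2^{O(rn^2)}$ groups are $r$-generated.
* **(E4)** [16] $O_2(G)$ is an intersection of three Sylow 2-subgroups of $G$.
* **(E5)** [10] If $\mathrm{cp}(H)\ge\delta>0$, then $H$ has a subgroup of index $O_\delta(1)$ whose derived subgroup has order $O_\delta(1)$.

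The plan is to show that, outside a negligible family, some central involution has very many square roots.

### 5.1 Two lemmas on 2-groups

The first proof adapts Thompson's argument on subgroups with largest abelianisation.

**Lemma 5.1.** *A 2-group $Q$ has at least $|Q|/|\Phi(Q)|^2$ solutions of $x^2=1$.*

*Proof.* Choose $H\le Q$ maximising $|H|/|\Phi(H)|^2$, and of least order subject to this. Then
$$|H:H_1|>|\Phi(H):\Phi(H_1)|^2\quad\text{for every } H_1<H. \tag{4}$$
Recall that the Frattini subgroup of a 2-group is generated by squares. The subgroup $\{x\in H:x^2\in H'\}$ has index $|\Phi(H):H'|$, and its Frattini subgroup lies in $H'$. So (4) forces $\Phi(H)=H'$.

Suppose $\gamma_3(H)\ne1$, and take $N\trianglelefteq H$ of index 2 in $\gamma_3(H)$. Commutation gives a nonzero bimultiplicative map $H'\times H\to\gamma_3(H)/N$. Its kernels $R\le H'$ and $C\le H$ have the same index $2^r>1$.

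The three subgroups lemma gives $C'\le R$. So squaring induces a homomorphism $C\to H'/R$. Its kernel is a proper subgroup of index at most $2^{2r}$ in $H$, with Frattini subgroup inside $R$. This contradicts (4).

Thus $\Phi(H)=H'$ is central. It is elementary abelian, since $[x,y]^2=[x^2,y]=1$. Let $|\Phi(H)|=2^k$. The squaring map $H/\Phi(H)\to\Phi(H)$ consists of $k$ quadratic forms over $\mathbb F_2$. By Warning's second theorem [15], their common zeros have density at least $2^{-2k}$. So $H$ already contains at least $|H|/|\Phi(H)|^2$ solutions. ∎

The use of a subgroup with few generators and full derived subgroup goes back to Sims [12]. The uniqueness argument below is in the style of Chermak and Delgado.

**Lemma 5.2.** *Fix $\varepsilon>0$. For large $n$, every 2-group $Q$ has a characteristic subgroup $K$ of index at most $2^{\sqrt n}$, and a subgroup $H\le K$, with $d(H)\le\varepsilon n$ and $H'=K'$.*

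*Proof.* For a 2-group $K$, put $V=K/\Phi(K)$ and $W=K'/\Phi(K')\gamma_3(K)$. Commutation gives an alternating bilinear map $V\times V\to W$ whose values span $W$. For a subspace $U\le V$ of codimension $j\le2\sqrt n$, put
$$f(U)=\dim[U,U]+2\sqrt n\,j-j^2/2.$$
A minimiser of $f$ satisfies $f(U)\le f(V)$. Hence $\dim W-\dim[U,U]\ge j\sqrt n$, and so $j\le\sqrt n$.

Let $U_1,U_2$ be minimisers, with sum $U_+$ and intersection $U_-$, and put $a_i=\dim U_i/U_-$. Then
$$\dim[U_+,U_+]+\dim[U_-,U_-]\le\dim[U_1,U_1]+\dim[U_2,U_2]+a_1a_2.$$
The quadratic term of $f$ cancels $a_1a_2$ exactly, so $f(U_+)+f(U_-)\le f(U_1)+f(U_2)$. Thus $U_-$ is also a minimiser, and there is a unique smallest minimiser.

Start with $K=Q$. While the smallest minimiser is a proper subspace, replace $K$ by its preimage, which is characteristic. A step of index $2^j$ reduces $\log|K'|$ by at least $j\sqrt n$. So the process stops with $|Q:K|\le2^{\sqrt n}$ and
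$$\dim W-\dim[U,U]\le2\sqrt n\,j\quad\text{for all $U$ of codimension } j\le2\sqrt n. \tag{5}$$

Fix $t$ with $2/(t-1)<\varepsilon/2$. For as long as possible, choose $t$-tuples in $V$ whose $\binom t2$ brackets are independent modulo those already obtained. This uses at most $2n/(t-1)$ vectors. Let $W_0$ be the span of the brackets obtained.

Every $t$-tuple now satisfies a nontrivial relation $\sum_{i<j}a_{ij}[v_i,v_j]\in W_0$. So one fixed relation holds with probability at least $2^{-t^2}$. We may assume $a_{12}=1$. The relation then reads $[v_1,u]\in w+W_0$, where $u$ and $w$ depend only on $v_2,\dots,v_t$, and $u$ is uniformly distributed.

For fixed $u$ and $w$, this has at most as many solutions $v_1$ as $[v_1,u]\in W_0$. Hence the quotient of $K$ by the preimage of $W_0$ has commuting probability at least $2^{-t^2}$. By (E5) and (5), $\dim W/W_0=O_t(\sqrt n)$.

Adding $O_t(\sqrt n)$ further vectors and lifting, we obtain $H\le K$ with $d(H)\le\varepsilon n$ and $H'\gamma_3(K)=K'$.

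Finally, let $L_i=\gamma_i(K)/\gamma_{i+1}(K)$, and let $A_i$ be the image of $\gamma_i(H)$ in $L_i$. Then $A_2=L_2$. In the associated Lie ring, bracketing with an element of $L_1$ is a derivation that maps $A_1$ into $A_2$. It therefore maps $A_i$ into $A_{i+1}$. By induction $A_i=L_i$ for all $i\ge2$, so $H'=K'$. ∎

### 5.2 The structure of most groups

**Proposition 5.3.** *Fix $0<\eta<1$. Outside a negligible family, $G$ has a normal subgroup $M$ with $d(M)\le\eta n$ such that $G/M$ is an elementary abelian 2-group.*

*Proof.* Let $\varepsilon>0$ be sufficiently small in terms of $\eta$. By (E1) and (E2), the groups whose order has odd part $2^{\beta n}$ cost at most
$$\left(\tfrac2{27}(1-\beta)^3+\tfrac1{15}\beta^3+o(1)\right)n^3$$
bits, because $6(\log3)^2>15$. So those with $\beta\ge\varepsilon$ are negligible.

For the others, (E4) gives $|G:O_2(G)|\le2^{3\varepsilon n}$. Apply Lemma 5.2 to $O_2(G)$, obtaining $H\le K\trianglelefteq G$ with $|G:K|\le2^{4\varepsilon n}$.

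Given $K$, the group $G$ costs $O(\varepsilon n^3)$ bits. Indeed, a Sylow 2-subgroup is reached from $K$ by at most $4\varepsilon n$ extensions of index 2, each costing $O(n^2)$ bits, and (E1) and (E2) account for the rest.

Choose $Y\subseteq G$ with $|Y|\le4\varepsilon n$ and $G=K\langle Y\rangle$. Put
$$V=K/\Phi(K),\qquad d=\dim V,\qquad a=\log|K'|,\qquad b=\log|\Phi(K):K'|.$$
Take $k$ maximal such that there are $v_i\in K$ and $y_i\in Y$, for $1\le i\le k$, for which the $2k$ elements $v_i$ and $w_i=v_i^{y_i}$ are independent in $V$. Extend these elements to a minimal generating set $x_1,\dots,x_d$ of $K$.

Since $K'\le H$, elements of $K$ have normal forms $hx_1^{e_1}\cdots x_d^{e_d}$. Here $h\in H$ and $0\le e_i<o_i$, where $o_i$ is the order of $x_i$ modulo $\langle H,x_1,\dots,x_{i-1}\rangle$. By (E3), the following data cost $O(\varepsilon n^3)$ bits:

* the group $H$, and the automorphisms of $H$ induced by the $x_i$;
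* the numbers $o_i$, and the normal forms of the $x_i^{o_i}$;
* the automorphisms of $K'=H'$ induced by the $y\in Y$, and the normal forms of all $x_l^{y^{-1}}$;
* the indices identifying the $v_i$, $w_i$ and $y_i$.

These data and the commutators $[x_i,x_j]\in H'$ determine $K$. The commutators $[w_i,w_j]$ can be omitted, because
$$[w_i,w_j]=\big[v_i,\,w_j^{y_i^{-1}}\big]^{y_i}.$$
The right side can be computed from the recorded data and the $[v_i,x_l]$, using $[v,gh]=[v,h][v,g]^h$.

So $G$ costs at most $\frac12a(d^2-k^2)+O(\varepsilon n^3)$ bits, where $a+b+d\le n$. The main term attains its maximum $\frac2{27}n^3$ only at $(a,b,d,k)=(n/3,0,2n/3,0)$. By compactness, outside a negligible family we have $b,k\le\eta n/10$ and $d\ge n/2$.

Let $U\le V$ be spanned by the $v_i$ and $w_i$, and let $y\in Y$. By maximality of $k$, the space $V$ is the union of the three subspaces
$$U,\qquad U^{y^{-1}},\qquad\{v:v^y+v\in U\}.$$
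The first two have index at least 4, and all three contain 0. So the third is $V$. Hence $[V,G]\le U$.

Put $M=\langle H,Y,\Phi(K),v_1,w_1,\dots,v_k,w_k\rangle$. Then $G=KM$ and $[K,G]\le M$. So $M$ is normal, and $G/M$ is a quotient of $V$. Finally $d(M)\le5\varepsilon n+b+2k\le\eta n$. ∎

**Proposition 5.4.** *There is an absolute constant $\kappa>0$ with the following property. Fix $0<\theta<1/20$. Outside a negligible family, $G$ has normal subgroups $Z\le M$ such that:*

1. *$G/M$ is an elementary abelian 2-group of rank $e\ge(2/3-\theta)n$;*
2. *$Z$ is an elementary abelian 2-group, central in $G$, and $|M:Z|\le2^{\theta n}$;*
3. *$\mathrm{cp}(G)\le2^{-\kappa n}$.*

*Proof.* Take $M$ from Proposition 5.3, with $\eta$ sufficiently small in terms of $\theta$. Let $x_1,\dots,x_e$ lift a basis of $G/M$. Put $M_i=\langle M,x_1,\dots,x_i\rangle$ and $m=\log|M|\le n-e$.

The *basic data* are $M$, the actions of the $x_i$ on $M$, and the squares $x_i^2$. They cost $O(\eta n^3)$ bits. Together with the commutators $[x_i,x_l]\in M$, they determine $G$. The commutators cost at most $(n-e)e^2/2$ bits. This is at most $\frac2{27}n^3$, with equality only at $e=2n/3$, which gives (1).

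*Proof of (2).* Put $Z_0=M\cap Z(G)$ and $Z=\{z\in Z_0:z^2=1\}$. Suppose $|M:Z|>2^{\theta n}$, and let $j=\lceil\theta n\rceil$. Choose the basis greedily, so that $C_M(M_i)$ strictly decreases until it reaches $Z_0$. Then $D=C_M(M_j)$ either equals $Z_0$ or has index at least $2^j$ in $M$.

Record the basic data and all $[x_i,x_l]$ with $i\le j$. These determine $M_j$ and the action of every $x_l$ on it. Each remaining commutator $u=[x_i,x_l]$ thus induces a known automorphism of $M_j$, so it lies in a known coset of $D$.

We also know the value of $u^{x_i}u=[x_i^2,x_l]$. If $D=Z_0$, this determines $u$ modulo $Z$. In either case $u$ has at most $2^{m-\theta n}$ possible values. This saves $\theta n\binom{e-j}2\ge\theta n^3/8$ bits, so these groups are negligible.

*Proof of (3).* Suppose $\mathrm{cp}(G)>2^{-\kappa n}$, and put $r=\lceil\kappa n\rceil+1$. Since $\mathrm{cp}(G)$ is the mean of $1/|x^G|$, a proportion at least $2^{-r}$ of the elements satisfy $|x^G|\le2^r$. So we can choose the basis so that all but at most $r$ of the $x_i$ satisfy this bound.

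Given the basic data, we build $M_i$ from $M_{i-1}$ by describing the action of $x=x_i$ on $M_{i-1}$. Each exceptional $x_i$ costs $O(n^2)$ bits.

For any other $x$, record the subspace $C_{M_{i-1}}(x)M/M$ of $M_{i-1}/M$. It has codimension at most $r$, so it costs $O(rn)$ bits. By a fixed rule, lift a basis of $M_{i-1}/M$ with all but at most $r$ members in this subspace. For a lift $g$ of a member of the subspace, $[x,g]$ lies in the known set $\{[x,h]:h\in M\}$, which has at most $2^r$ elements. Each other lift costs $n$ bits. So the action of $x$ costs $O(rn)$ bits.

The total is $O((\kappa+\eta)n^3)$ bits. This is negligible once $\kappa$ and $\eta$ are below an absolute constant. ∎

### 5.3 Completion of the proof

Fix $0<\theta<\min(\kappa/7,1/20)$. We show that, for large $n$, every group $G$ as in Proposition 5.4 is non-CCA.

Let $P$ be a Sylow 2-subgroup of $G$. Both $|G:P|$ and $|\Phi(P/Z)|$ are at most $|M:Z|\le2^{\theta n}$. By Lemma 5.1 applied to $P/Z$, at least $2^{-3\theta n}|G|$ elements $t\in G$ satisfy $t^2\in Z$.

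By the Frobenius–Schur formula and the Cauchy–Schwarz inequality, the number of solutions of $t^2=1$ is at most
$$\sum_{\chi\in\mathrm{Irr}(G)}\chi(1)\le|G|\sqrt{\mathrm{cp}(G)}\le2^{-\kappa n/2}|G|.$$
This is less than half of the previous count. So some central involution $\tau\in Z$ has at least
$$2^{-3\theta n-1}|G:Z|\ \ge\ 2^{(2/3-4\theta)n-1}\ >\ 2\cdot2^{(1/3+\theta)n}\ \ge\ 2|M|$$
square roots. Two of them, $t_1$ and $t_2$, therefore lie in distinct nontrivial cosets of $M$.

Choose $G_0\ge M$ of index 4 in $G$ with $G=\langle G_0,t_1,t_2\rangle$. Put $S=(G_0\setminus\{1\})\cup\{t_1^{\pm1},t_2^{\pm1}\}$. Following [4, Proposition 2.5], define $\varphi(g)=g\tau$ for $g\in t_1G_0$, and $\varphi(g)=g$ otherwise.

Since $\tau\in G_0$ is central and $t_i\tau=t_i^{-1}$, the permutation $\varphi$ preserves the colours of $\mathrm{Cay}(G,S)$. It fixes exactly three quarters of the elements of $G$, including 1. The fixed points of a group automorphism form a subgroup, so $\varphi$ is not affine. This proves Theorem D. ∎
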